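# A short proof of the bending Γ-limit for plates with arbitrary prestrain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Padilla-Garza identified the bending Γ-limit of a heterogeneous plate of thickness $h$ with prestrain $I+hB$, for arbitrary bounded $B$. His recovery sequence combines the approximation theory of $W^{2,2}$ isometric immersions, a solvability theorem on developable surfaces, convex integration, and a gluing argument. We replace all four by a duality argument and one explicit ansatz containing a single sine wave. The upper bound uses only textbook Sobolev calculus and the Hahn–Banach theorem, and it holds on every bounded Lipschitz domain.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain. Write $(x,t)$ for points of $\Omega^1=\Omega\times(-\frac12,\frac12)$, and put $\nabla=(\partial_1,\partial_2)$ and $\nabla_h=(\partial_1,\partial_2,h^{-1}\partial_t)$. Let $A\in C^\infty(\overline\Omega;\mathbb R^{3\times3}_{\rm sym})$ be positive definite and let $B\in L^\infty(\Omega^1;\mathbb R^{3\times3}_{\rm sym})$. After rescaling to unit thickness, the energy of a deformation $z\in H^1(\Omega^1;\mathbb R^3)$ is
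$$
\mathcal E^h(z)=\int_{\Omega^1}W\big(x,t,\nabla_hz\,(A+hB)^{-1}\big)\,dx\,dt .
$$
We suppress the dependence of energy densities on $(x,t)$. We assume that $W$ is measurable and satisfies the following, uniformly in $(x,t)$.

- **(W1)** $W(RF)=W(F)$ for all $R\in SO(3)$.
- **(W2)** $W(F)\ge c\operatorname{dist}^2(F,SO(3))$, with $c>0$.
- **(W3)** $W(I+G)=\frac12Q_3(G)+o(|G|^2)$ as $G\to0$, for a quadratic form $Q_3(G)\le C|\operatorname{sym}G|^2$.

These conditions follow from hypotheses (i)–(v) of [PG] by Taylor's formula. They imply that $Q_3(G)$ depends only on $\operatorname{sym}G$ and is comparable to $|\operatorname{sym}G|^2$. Writing $G_{2\times2}$ for the upper left block of $G$, set
$$
Q_2(X)=\min\{Q_3(A^{-1}GA^{-1}) : G_{2\times2}=X\}.
$$

Suppose $y\in H^2(\Omega;\mathbb R^3)$ satisfies $\nabla y^T\nabla y=(A^2)_{2\times2}$. Its Cosserat vector $b$ is defined by $(\nabla y\,|\,b)A^{-1}\in SO(3)$, and its bending energy is
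$$
\mathcal I(y)=\frac12\int_\Omega\ \min_{s\in\mathbb R^{2\times2}_{\rm sym}}\int_{-1/2}^{1/2}Q_2\big(s+t\,\nabla y^T\nabla b-(AB)_{2\times2}\big)\,dt\,dx .
$$
For all other maps $y$ put $\mathcal I(y)=\infty$. When $A=I$, the admissible maps are the isometric immersions, and $b$ is the normal $\nu=\partial_1y\times\partial_2y$.

**Theorem** ([PG, Theorems 1 and 3], for piecewise $C^1$ boundaries).

**(a)** *Suppose $\mathcal E^h(z^h)\le Ch^2$ as $h\to0$. After subtracting constants and passing to a subsequence, $z^h\to y$ in $H^1(\Omega^1)$ and $\nabla_hz^h\to(\nabla y\,|\,b)$ in $L^2(\Omega^1)$, where $y\in H^2(\Omega;\mathbb R^3)$ and $\nabla y^T\nabla y=(A^2)_{2\times2}$. Moreover, $\liminf h^{-2}\mathcal E^h(z^h)\ge\mathcal I(y)$.*

**(b)** *Let $A=I$. For every isometric immersion $y\in H^2(\Omega;\mathbb R^3)$ there are smooth maps $z^h$ such that*
$$
z^h\to y\quad\text{and}\quad\nabla_hz^h\to(\nabla y\,|\,\nu)\quad\text{in }H^1(\Omega^1),\qquad h^{-2}\mathcal E^h(z^h)\to\mathcal I(y).
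$$

*In particular, for $A=I$ the functionals $h^{-2}\mathcal E^h$ Γ-converge to $\mathcal I$ in $H^1(\Omega^1;\mathbb R^3)$.*

Non-isometric $y$, for which $\mathcal I(y)=\infty$, are dealt with at the end of Section 4.

### Previous results and proofs

Friesecke, James and Müller [FJM1] treated homogeneous plates without prestrain. Schmidt [S] allowed $W$ and $B$ to depend on $t$. Agostiniani, Lucantonio and Lučić [ALL] allowed $B$ to depend on $x$ too, provided that $\operatorname{curl}\operatorname{curl}\int B_{2\times2}\,dt=0$. Padilla-Garza [PG] removed these restrictions.

The main result of [PG] is (b). The difficulty is to realize an arbitrary field $s(x)$ as a membrane strain of order $h$. The proof there has four ingredients.

1. Hornung's structure and approximation theorems [H1, H2] reduce the problem to smooth immersions made of finitely many flat and ruled pieces. This is why the Lipschitz boundary is also required to be piecewise $C^1$.
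2. On the curved part, a lemma of Schmidt [S] solves $s=\operatorname{sym}\nabla g+\alpha\,\mathrm{II}$, where $\mathrm{II}$ is the second fundamental form.
3. On the flat part, the convex integration of Lewicka and Pakzad [LP2] supplies wrinkles.
4. The two constructions are glued across an $h$-dependent boundary layer.

Later extensions draw on the same tools: [BNPS] builds on the wrinkling construction of [PG], and [BGNPP] on approximation by smooth isometries. I know of no earlier proof of (b) by a different route.

### What is new

We prove (b) without any of these four ingredients. Instead of solving an equation for a given $s$, we show by duality that the attainable strains are dense (Proposition 2). The dual statement reduces to Lemma 1, which we prove by integration by parts at $H^2$ regularity. We do not even use that $y$ is $C^1$ or developable. A single ansatz then covers every $y$, and the boundary need only be Lipschitz.

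Several devices are borrowed. The normal perturbation of size $\sqrt h$ comes from [PG], who credits Lewicka with suggesting it. The sine wave is one Nash–Kuiper corrugation, as in [LP2], but it is never iterated. Tobasco [T] uses Airy potentials that are locally affine outside $\Omega$ in another wrinkling problem. Identity (5) below is classical in von Kármán theory [C]. The mollification argument goes back to Schoen and Uhlenbeck [SU], and regularization replaces Hornung's theorem in a finite element setting in [BNN]. Part (a) follows the standard argument of [FJM1, LP1, BLS] and is included for completeness.

## 2. The key lemma

For planar vector fields write $X\wedge Y=X_1Y_2-X_2Y_1$ and $\operatorname{curl}X=\partial_1X_2-\partial_2X_1$. We use three elementary facts.

- **(F1)** If $f,g\in H^1_{\rm loc}$, then $\operatorname{curl}(f\nabla g)=\nabla f\wedge\nabla g$ in distributions. This follows by smooth approximation.
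- **(F2)** A compactly supported $M\in L^2(\mathbb R^2;\mathbb R^{2\times2}_{\rm sym})$ with curl-free rows is the Hessian of a compactly supported $H^2$ function. To see this, apply Poincaré's lemma twice, choosing the potentials to vanish outside a large disc.
- **(F3)** The gradient of a $W^{1,1}_{\rm loc}$ function vanishes a.e. on the zero set of the function.

Since $\Omega$ is Lipschitz, $\partial\Omega$ is a null set and $\mathbb R^2\setminus\overline\Omega$ has finitely many components $D_1,\dots,D_m$. Put
$$
[u,\phi]=\partial_{11}u\,\partial_{22}\phi-2\,\partial_{12}u\,\partial_{12}\phi+\partial_{22}u\,\partial_{11}\phi .
$$

**Lemma 1.** *Let $u,\phi\in H^2(\mathbb R^2)$ satisfy $\det\nabla^2u=[u,\phi]=0$ a.e. in $\Omega$. Suppose that on each $D_i$ the function $\phi$ equals an affine function $\ell_i$. Then $\nabla^2u=0$ a.e. on the open set*
$$
O=\{x\in\Omega:\ \phi(x)\ne\ell_i(x)\text{ for all }i\}.
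$$

As motivation, consider smooth $u$ and $\phi$. The equation $[u,\phi]=0$ then says that $\phi$ is affine along the rulings of the curved part of the graph of $u$. Each ruling reaches $\partial\Omega$, so on it $\phi$ equals some $\ell_i$. The proof does not use rulings.

*Proof.* **Step 1: a conservation law.** For $f\in H^2_{\rm loc}(\mathbb R^2)$ put
$$
\hat f=(\partial_1f,\ \partial_2f,\ f-x\cdot\nabla f)\in H^1_{\rm loc}(\mathbb R^2;\mathbb R^3).
$$
Let $p_1=(1,0,-x_1)$, $p_2=(0,1,-x_2)$ and $q=p_1\times p_2=(x_1,x_2,1)$. Then
$$
\partial_j\hat f=(\partial_{1j}f)\,p_1+(\partial_{2j}f)\,p_2,\qquad q\cdot\partial_j\hat f=0,\qquad q\cdot\hat f=f. \tag{1}
$$
Put $\phi_i=\phi-\ell_i$. We have $[u,\phi]=0$ a.e. in the whole plane, because $\nabla^2\phi=0$ a.e. outside $\Omega$. By (F1) and (1),
$$
\partial_2(\partial_1\hat u\times\hat\phi_i)-\partial_1(\partial_2\hat u\times\hat\phi_i)
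=\partial_1\hat u\times\partial_2\hat\phi_i-\partial_2\hat u\times\partial_1\hat\phi_i=[u,\phi]\,q=0 .
$$
Hence there is $\Psi_i\in W^{1,1}_{\rm loc}(\mathbb R^2;\mathbb R^3)$ with
$$
\partial_j\Psi_i=\partial_j\hat u\times\hat\phi_i\qquad(j=1,2). \tag{2}
$$
Since $\hat\phi_i=0$ on the connected set $D_i$, we may take $\Psi_i=0$ there. Expanding the triple product and using (1) gives
$$
q\times\partial_j\Psi_i=\phi_i\,\partial_j\hat u. \tag{3}
$$

**Step 2: a compactly supported Hessian.** The function
$$
\theta=\min\{1,|\Psi_1|,\dots,|\Psi_m|\}\in W^{1,1}_{\rm loc}(\mathbb R^2)
$$
vanishes outside $\overline\Omega$. By (1), (2), the chain rule and the boundedness of $\phi$, we have a.e. in $\Omega$
$$
\nabla\theta=c_1\nabla\partial_1u+c_2\nabla\partial_2u,\qquad |c_1|+|c_2|\le C(1+|\nabla\phi|), \tag{4}
$$
for some functions $c_1,c_2$. Since $\det\nabla^2u=0$ in $\Omega$, it follows that $\nabla\theta\wedge\nabla\partial_ju=0$ a.e.

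To apply (F1), we introduce $\zeta_n=(1+|\nabla\phi|/n)^{-1}$. By (4), $\zeta_n\theta\in H^1(\mathbb R^2)$, and so
$$
\operatorname{curl}(\zeta_n\theta\,\nabla\partial_ju)=\theta\,\nabla\zeta_n\wedge\nabla\partial_ju .
$$
Here $0<\zeta_n\le1$, $\zeta_n\to1$ a.e., and $|\nabla\zeta_n|\le|\nabla^2\phi|/n$. The right side therefore tends to zero in $L^1$, and the rows of $\theta\nabla^2u$ are curl-free. By (F2), $\theta\nabla^2u=\nabla^2\chi$ for a compactly supported $\chi\in H^2(\mathbb R^2)$.

**Step 3: conclusion.** We have $\det\nabla^2\chi=0$ a.e., and $\det\nabla^2\chi=\operatorname{curl}(\partial_1\chi\,\nabla\partial_2\chi)$ by (F1). Testing with $x_2^2$ gives
$$
0=\int_{\mathbb R^2}x_2^2\det\nabla^2\chi=\int_{\mathbb R^2}2x_2\,\partial_1\chi\,\partial_{12}\chi=-\int_{\mathbb R^2}(\partial_1\chi)^2 . \tag{5}
$$
Since $\chi$ has compact support, $\chi=0$. Thus $\theta\nabla^2u=0$.

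Consequently, at almost every point where $\nabla^2u\ne0$, some $\Psi_i$ vanishes, and by (F3) so does $\nabla\Psi_i$. At such a point (3) gives $\phi_i=0$, so the point is not in $O$. ∎

## 3. Attainable membrane strains are dense

Fix $y\in H^2(\Omega;\mathbb R^3)$ with $\nabla y^T\nabla y=I$, and put
$$
\mathrm{II}=\nabla y^T\nabla\nu,\qquad e(w)=\operatorname{sym}(\nabla y^T\nabla w).
$$
The expression $\partial_iy\cdot\partial_{jk}y$ is symmetric in $j,k$. Differentiating the isometry constraint shows that it is antisymmetric in $i,j$. Hence it vanishes. Therefore the components $y^k$ of $y$ satisfy
$$
\nabla^2y^k=-\nu^k\,\mathrm{II},\qquad
\det\mathrm{II}=\sum_k\det\nabla^2y^k=\operatorname{curl}\sum_k\partial_1y^k\,\nabla\partial_2y^k=0, \tag{6}
$$
where we used (F1). For the same reason,
$$
e(\nabla y\,g+\alpha\nu)=\operatorname{sym}\nabla g+\alpha\,\mathrm{II} \tag{7}
$$
for all $g\in C^\infty(\overline\Omega;\mathbb R^2)$ and $\alpha\in C^\infty(\overline\Omega)$.

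Let $U\subset\Omega$ be the open, possibly empty, set of points near which $y$ is affine. Functions on $U$ are extended by zero.

**Proposition 2.** *The fields*
$$
e(w)+\tfrac12\nabla v\otimes\nabla v,\qquad w\in C^\infty(\overline\Omega;\mathbb R^3),\quad v\in C_c^\infty(U),
$$
*are dense in $L^2(\Omega;\mathbb R^{2\times2}_{\rm sym})$.*

*Proof.* Let $\mathcal S$ be their closure. Since $\nabla y$ is bounded, allowing all $w\in H^1(\Omega;\mathbb R^3)$ does not change $\mathcal S$. For $a\in C_c^\infty(U)$ put
$$
v_\lambda=\frac{2a}{\lambda}\sin(\lambda x_1),\qquad w_\lambda=-\frac{a^2}{2\lambda}\sin(2\lambda x_1)\,\partial_1y .
$$
By (7) and the identity $2\cos^2\tau-\cos2\tau=1$,
$$
e(w_\lambda)+\tfrac12\nabla v_\lambda\otimes\nabla v_\lambda\to a^2\,e_1\otimes e_1\qquad\text{uniformly as }\lambda\to\infty .
$$
Every nonnegative $f\in L^2(U)$ is an $L^2$ limit of such squares $a^2$: approximate $\sqrt f$ in $L^4$. So $\mathcal S$ contains the convex cone
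$$
\mathcal C=\{e(w)+f\,e_1\otimes e_1:\ w\in H^1(\Omega;\mathbb R^3),\ 0\le f\in L^2(U)\}.
$$
Let $\sigma\in L^2(\Omega;\mathbb R^{2\times2}_{\rm sym})$ have nonnegative inner product with every element of $\mathcal C$. By the Hahn–Banach theorem, it suffices to prove that $\sigma=0$.

Extend $\sigma$ by zero. It is orthogonal to every $e(w)$. Using (7), and then varying $f$, we get
$$
\operatorname{div}\sigma=0\ \text{ in }\mathbb R^2,\qquad \sigma:\mathrm{II}=0\ \text{ in }\Omega,\qquad \sigma_{11}\ge0\ \text{ in }U .
$$
By the first condition and (F2), there is a compactly supported $\phi\in H^2(\mathbb R^2)$ with
$$
\nabla^2\phi=\begin{pmatrix}\sigma_{22}&-\sigma_{12}\\-\sigma_{12}&\sigma_{11}\end{pmatrix}.
$$
In particular, $\phi$ equals an affine function $\ell_i$ on each $D_i$. By (6), in $\Omega$ we have $\det\nabla^2y^k=0$ and $[y^k,\phi]=-\nu^k\,\sigma:\mathrm{II}=0$. Apply Lemma 1 to an $H^2(\mathbb R^2)$ extension of each $y^k$. It gives $\nabla^2y=0$ on the open set $O$, so $O\subset U$.

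Thus $\partial_{22}\phi=\sigma_{11}\ge0$ a.e. on $O$. Almost every point outside $O$ lies in one of the sets $\{\phi=\ell_i\}$, and on these sets $\nabla^2\phi=0$ a.e., by two applications of (F3). Hence $\partial_{22}\phi\ge0$ in the whole plane. A compactly supported function that is convex in $x_2$ vanishes. So $\phi=0$ and $\sigma=0$. ∎

## 4. The recovery sequence: proof of (b)

Let $A=I$. Extend $y$ and $\nu$, separately, to maps in $H^2(\mathbb R^2)$ and $H^1(\mathbb R^2)$. Then $R=(\nabla y\,|\,\nu)$ belongs to $H^1(\mathbb R^2)$ and takes values in $SO(3)$ a.e. in $\Omega$.

**Step 1: mollification.** Write $f_h=\rho_h*f$, where $\rho_h=h^{-2}\rho(\cdot/h)$ is a standard radial mollifier supported in the disc of radius $h$. Consider the seminorms
$$
N_h(f)=h^{-1}\|f_h-f\|_{L^2}+h\|\nabla^2f_h\|_{L^2}+h\|\nabla f_h\|_{L^\infty}+\sup_x h^{-1}\|f-f_h(x)\|_{L^2(\Delta(x,h))},
$$
where $\Delta(x,h)$ is the disc with center $x$ and radius $h$.

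In two dimensions, $\|\nabla\rho_h\|_{L^1}+\|\rho_h\|_{L^2}=C/h$. The inequalities of Young and Poincaré therefore give $N_h(f)\le C\|\nabla f\|_{L^2}$. For $f\in C_c^\infty(\mathbb R^2)$ we have $N_h(f)\le C_fh$; for the first term this uses that $\rho$ is even. By density, $N_h(f)\to0$ for every $f\in H^1(\mathbb R^2)$.

Apply this to $f=R$. Since $|\Delta(x,h)\cap\Omega|\ge ch^2$ for $x\in\Omega$, the last term of $N_h(R)$ controls $\operatorname{dist}(R_h(x),SO(3))$. Hence $R_h\to R$ in $H^1$, and
$$
h^{-1}\|R_h-R\|_{L^2}+h\|\nabla^2R_h\|_{L^2}+h\|\nabla R_h\|_{L^\infty}+\sup_\Omega\operatorname{dist}(R_h,SO(3))\to0. \tag{8}
$$
In particular, $R_h$ is uniformly bounded on $\Omega$, and $R_h^TR_h-I=o(h)$ in $L^2(\Omega)$.

**Step 2: the ansatz.** Fix $w\in C^\infty(\overline\Omega;\mathbb R^3)$, $v\in C_c^\infty(U)$ and $d\in C_c^\infty(\Omega^1;\mathbb R^3)$, all independent of $h$. Define
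$$
z^h=y_h+ht\,\nu_h+\sqrt h\,\big(v\nu-ht\,\nabla y\,\nabla v\big)+hw+h^2\int_0^td(x,\tau)\,d\tau . \tag{9}
$$
The frame $R$ is locally constant on $U$. Hence $z^h$ is smooth, and $R_h=R$ on $\operatorname{supp}v$ for small $h$. Put
$$
K=\begin{pmatrix}0&-\nabla v\\ \nabla v^T&0\end{pmatrix}\in\mathbb R^{3\times3},\qquad P_h=R_h+\sqrt h\,RK .
$$
Differentiating (9) gives
$$
\nabla_hz^h=P_h+h\,(t\nabla\nu_h+\nabla w\,|\,d)+h^{3/2}r_h,
$$
with $r_h$ bounded in $C^1(\overline{\Omega^1})$. By (8), $z^h\to y$ and $\nabla_hz^h\to R$ in $H^1(\Omega^1)$, and $\nabla_hz^h$ is uniformly bounded.

**Step 3: its energy.** Write $G_h=\nabla_hz^h(I+hB)^{-1}=P_h+hZ_h$. Expanding the inverse and using (8), we obtain
$$
Z_h\to Z=(t\nabla\nu+\nabla w\,|\,d)-RB\ \text{ in }L^2,\qquad hZ_h\to0\ \text{ in }L^\infty .
$$
Since $R_h^TRK=K$ is skew-symmetric, $P_h^TP_h=R_h^TR_h+hK^TK$. Also, $P_h$ is uniformly bounded and tends to $R$ in measure. Therefore
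$$
\frac{G_h^TG_h-I}{2h}=\frac{R_h^TR_h-I}{2h}+\frac12K^TK+\operatorname{sym}(P_h^TZ_h)+\frac h2Z_h^TZ_h
$$
converges in $L^2(\Omega^1)$ to
$$
E=\tfrac12K^TK+\operatorname{sym}(R^TZ).
$$

By (8), $\operatorname{dist}(G_h,SO(3))\to0$ in $L^\infty$. For small $h$, polar decomposition and (W1) thus give $W(G_h)=W(I+hE_h)$, where $I+hE_h=(G_h^TG_h)^{1/2}$. Expanding the square root shows that $hE_h\to0$ in $L^\infty$ and $E_h\to E$ in $L^2$. By (W3),
$$
\lim_{h\to0}h^{-2}\mathcal E^h(z^h)=\frac12\int_{\Omega^1}Q_3(E). \tag{10}
$$

**Step 4: optimization.** The entries of $E$ are
$$
E_{2\times2}=e(w)+\tfrac12\nabla v\otimes\nabla v+t\,\mathrm{II}-B_{2\times2},
$$
$$
E_{j3}=\tfrac12(\partial_jy\cdot d+\nu\cdot\partial_jw)-B_{j3}\quad(j=1,2),\qquad E_{33}=\nu\cdot d+\tfrac12|\nabla v|^2-B_{33}.
$$
Since $R$ is a rotation, the triples $(E_{13},E_{23},E_{33})$ form a dense subset of $L^2(\Omega^1;\mathbb R^3)$ as $d$ varies.

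The minimization problems defining $Q_2$ and $\mathcal I$ are uniformly positive definite quadratic problems on symmetric matrices. For $L^2$ data, their pointwise minimizers are therefore measurable and belong to $L^2$. It follows that the infimum of (10) over $d$ is
$$
\frac12\int_{\Omega^1}Q_2\big(e(w)+\tfrac12\nabla v\otimes\nabla v+t\,\mathrm{II}-B_{2\times2}\big).
$$
By Proposition 2, the infimum of this expression over $v$ and $w$ is $\mathcal I(y)$.

Choose $(v_n,w_n,d_n)$ for which (10) is within $1/n$ of $\mathcal I(y)$. Then choose $h_n\downarrow0$ so that, for $h\le h_n$, the corresponding map (9) has error at most $2/n$ in each of the three convergences in (b). Using this map for $h_{n+1}<h\le h_n$ proves (b). ∎

If $y\in H^2$ is not isometric, take $z^h=y_h+ht\nu_h$ for any $\nu\in H^1(\Omega;\mathbb R^3)$. The convergence $N_h(\nu)\to0$ from Step 1 still gives $z^h\to y$ and $\nabla_hz^h\to(\nabla y\,|\,\nu)$ in $H^1$. Part (a) then forces $h^{-2}\mathcal E^h(z^h)\to\infty=\mathcal I(y)$.

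## 5. Compactness and the lower bound: proof of (a)

Here $A$ is arbitrary. The only external input is the following theorem, which was not used in the construction above.

**Geometric rigidity** ([FJM1, Theorem 3.1]; see also [FJM2]). *For a bounded Lipschitz domain $V\subset\mathbb R^3$ and $z\in H^1(V;\mathbb R^3)$,*
$$
\min_{R\in SO(3)}\|Dz-R\|_{L^2(V)}\le C_V\|\operatorname{dist}(Dz,SO(3))\|_{L^2(V)} .
$$
*The constant is invariant under dilations and can be chosen uniformly for uniformly bi-Lipschitz equivalent domains.*

**Compactness.** Pass to a subsequence along which $h^{-2}\mathcal E^h(z^h)$ tends to its lower limit. Put $F^h=\nabla_hz^h$ and $\delta^h=\operatorname{dist}(F^h,SO(3)A)$. By (W2) and the boundedness of $B$, we have $\|\delta^h\|_{L^2}\le Ch$.

Using grids of overlapping squares in finitely many Lipschitz charts, cover $\Omega$ by open sets $\omega_k\subset\Omega$ with bounded overlap, each uniformly bi-Lipschitz equivalent to $(0,h)^2$. Choose this cover together with a subordinate partition of unity $\psi_k$ on $\Omega$ satisfying $|\nabla\psi_k|\le C/h$.

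On each unrescaled cell $\omega_k\times(-\frac h2,\frac h2)$, freeze $A$ at one point, make the corresponding linear change of variables, and apply rigidity. This gives constant matrices $M_k$ with
$$
\int_{\omega_k\times(-\frac12,\frac12)}|F^h-M_k|^2\le C\int_{\omega_k\times(-\frac12,\frac12)}\big((\delta^h)^2+h^2\big).
$$
Let $M^h=\sum_k\psi_kM_k$. Since $M^h-F^h=\sum_k\psi_k(M_k-F^h)$ and $\partial_jM^h=\sum_k\partial_j\psi_k\,(M_k-F^h)$,
$$
\|F^h-M^h\|_{L^2}+h\|\nabla M^h\|_{L^2}\le Ch. \tag{11}
$$
Along a subsequence, $M^h\rightharpoonup M$ in $H^1(\Omega)$ and $F^h\to M$ in $L^2(\Omega^1)$, with $R:=MA^{-1}\in SO(3)$ a.e. By Poincaré's inequality, $z^h$ minus its mean converges in $H^1$ to a map $y$ independent of $t$, and $M=(\nabla y\,|\,b)$. Hence $y\in H^2$, $\nabla y^T\nabla y=(A^2)_{2\times2}$, and $b$ is the Cosserat vector.

**Lower bound.** Let $R^h(x)$ be a measurable choice of a rotation nearest to $M^hA^{-1}$. By (11) and the bound on $\delta^h$, the fields $T^h=(F^h-R^hA)/h$ are bounded in $L^2$. So $R^h\to R$ in $L^2$, and we may assume that $T^h\rightharpoonup T$.

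For $j=1,2$ we have $\partial_t(T^he_j)=\partial_j(F^he_3)$ in distributions. In the limit, $Te_j-t\,\partial_jb$ is independent of $t$.

Define $S^h$ by $F^h(A+hB)^{-1}=R^h(I+hS^h)$. Then
$$
S^h=\big((R^h)^TT^h-B\big)(A+hB)^{-1}\rightharpoonup S=(R^TT-B)A^{-1}\quad\text{in }L^2 .
$$
Since $ASA=M^TT-AB$, there is a field $s=s(x)$ with
$$
(ASA)_{2\times2}=s+t\,\nabla y^T\nabla b-(AB)_{2\times2}.
$$
Let $\eta^h$ be the indicator function of $\{|S^h|\le h^{-1/2}\}$. Then $\eta^h\to1$ in measure, so $\eta^hS^h\rightharpoonup S$ in $L^2$. By (W1)–(W3) and weak lower semicontinuity,
$$
\liminf_{h\to0}\frac{\mathcal E^h(z^h)}{h^2}\ge\liminf_{h\to0}\frac12\int_{\Omega^1}Q_3(\eta^hS^h)\ge\frac12\int_{\Omega^1}Q_3(S)\ge\frac12\int_{\Omega^1}Q_2\big((ASA)_{2\times2}\big)\ge\mathcal I(y).
$$
This proves (a) and completes the proof of the theorem. ∎
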